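\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\sm}{\setminus}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fr}{\mathfrak r}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cf}{cf}

\begin{document}
\title{The cardinalities of bases of infinite matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Assuming only the inequality $\fd\le\fr$, a weak consequence of the continuum hypothesis, we prove that for all infinite cardinals $\kappa<\lambda$ with $2^\kappa=2^\lambda$ there is a uniform matroid with bases of both sizes $\kappa$ and~$\lambda$. As long as $2^\kappa<\kappa^{+\kappa^+}$, the condition $2^\kappa=2^\lambda$ is also necessary. The construction also yields uniform matroids of every rank and corank.
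\end{abstract}

\section{Introduction}\label{intro}

Any two bases of a finite matroid have the same size. For infinite matroids, as axiomatized in~\cite{Axioms}, this basic fact is unavailable, and their theory has been built around its absence. The connectivity function of Bruhn and Wollan~\cite{BW} and the decomposition along 2-separations of Aigner-Horev, Diestel and Postle~\cite{ADP} avoid rank altogether. Recent work such as~\cite{ENR} uses a rank that does not distinguish between infinite cardinals.

Higgs~\cite{Higgs} proved in 1969 that the bases of a matroid are equicardinal if the generalized continuum hypothesis (GCH) holds. Bowler and Geschke~\cite{BG} showed that it is consistent with ZFC for a matroid to have both a countable and an uncountable base. They also observed that equicardinality is consistent with the failure of GCH. So GCH is not the dividing line.

In this paper we locate that line, under mild assumptions, for every pair of cardinals. It is given by the \emph{weak GCH}, the statement that $\kappa<\lambda$ implies $2^\kappa<2^\lambda$.

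The method of~\cite{BG} is a recursion that treats the intervals of the power set one at a time. It needs every infinite set to have as many subsets as there are intervals to treat, and this fails, for example, if $2^{\aleph_0}<2^{\aleph_1}=2^{\aleph_2}$. We shall instead sort the subsets of the ground set into levels, and define the bases explicitly at each level. Section~\ref{sec:outline} describes how.

\subsection{Uniform matroids}
A matroid is \emph{uniform} if every subset of its ground set is independent or spanning. Equivalently, exchanging any element of a base for any element outside it yields a base~\cite{Joo}. Uniform matroids of infinite rank and corank were first constructed in~\cite{BG} from fragments of Martin's axiom; see also~\cite{GJ}. A countable one has recently been constructed in ZFC~\cite{OAI}.

\subsection{The hypothesis}
The \emph{dominating number} $\fd$ is the least size of a family of functions $\omega\to\omega$ such that every function $\omega\to\omega$ is eventually below one of them. A set $X$ \emph{splits} $A\subseteq\omega$ if $A\cap X$ and $A\sm X$ are both infinite. The \emph{reaping number} $\fr$ is the least size of a family of infinite subsets of $\omega$ that are not all split by a single set.

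The inequality $\fd\le\fr$ follows from the continuum hypothesis, from Martin's axiom, and more generally from either $\mathfrak b=\fd$ or $\fr=2^{\aleph_0}$. It fails in Miller's model; see~\cite{Blass}. It concerns only sets of integers, and our constructions make no assumption about larger cardinals.

\subsection{Statement of results}
As usual, $\kappa^{+\alpha}$ denotes the $\alpha$th cardinal after~$\kappa$. Our main result is the following.

\begin{theorem}\label{main}
Let $\kappa<\lambda$ be infinite cardinals.
\begin{enumerate}
\item[\rm(i)] Assume $\fd\le\fr$. If $2^\kappa=2^\lambda$, then there is a uniform matroid that has a base of size $\nu$ for every cardinal $\nu$ with $\kappa\le\nu\le\lambda$.
\item[\rm(ii)] Assume $2^\kappa<\kappa^{+\kappa^+}$. If some matroid has bases of sizes $\kappa$ and~$\lambda$, then $2^\kappa=2^\lambda$.
\end{enumerate}
\end{theorem}

The new part is~(i). Part~(ii) combines a counting argument in the manner of Higgs with a tree construction due to Baumgartner~\cite{Baum}; we include its short proof.

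\begin{corollary}\label{weak}
Assume $\fd\le\fr$. If the bases of every matroid are equicardinal, then the weak GCH holds. If $2^\kappa<\kappa^{+\kappa^+}$ for all infinite~$\kappa$, the two statements are equivalent.
\end{corollary}

For example, if $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=2^{\aleph_2}$, then some matroid has bases of sizes $\aleph_1$ and~$\aleph_2$, although none has both a countable and an uncountable base.

Most of the work goes into the following existence theorem.

\begin{theorem}\label{uniform}
Assume $\fd\le\fr$. For every set $E$ and every $T\subseteq E$ there is a uniform matroid on $E$ that has $T$ as a base.
\end{theorem}

We do not know whether the hypothesis $\fd\le\fr$ can be dropped; it is used only once, in Lemma~\ref{split}. Nor do we know whether Theorem~\ref{main}\,(ii) holds without the bound on~$2^\kappa$.

We work in ZFC, and follow~\cite{Axioms} for matroids. Sums and products of ordinals are ordinal operations, and $\otp S$ is the order type of~$S$. We use two classical facts. By Hausdorff's theorem, every infinite cardinal $\kappa$ has $2^\kappa$ subsets that are \emph{independent}, in that every intersection of finitely many of them and the complements of finitely many others is non-empty. By Sikorski's theorem, a homomorphism from a subalgebra of a Boolean algebra to a complete Boolean algebra extends to the whole algebra.

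\section{Definitions, and outline of proof}\label{sec:outline}

In this section we reduce Theorem~\ref{uniform} to two lemmas, and explain how the rest of the paper proves them.

\subsection{Signs}
We describe a uniform matroid by a function $s$ with values in $\{-1,0,1\}$ whose zeros are the bases. For such a function we write $Y<_sY'$ if $s(Y)=-1$ or $s(Y')=1$. This says that $s(Y)\le s(Y')$ and the two values are not both zero. Consider the following conditions.
\begin{enumerate}
\item[(S1)] If $Y\subsetneq Y'$, then $Y<_sY'$.
\item[(S2)] If $I\subseteq X$ and $s(I)\le0\le s(X)$, then $s(Y)=0$ for some $Y$ with $I\subseteq Y\subseteq X$.
\end{enumerate}
The next lemma is a version of the criterion used in~\cite{BG}.

\begin{lemma}\label{criterion}
If $s$ is defined on all subsets of~$E$, satisfies {\rm(S1)} and {\rm(S2)}, and has a zero, then its zeros are the bases of a uniform matroid on~$E$.
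\end{lemma}

\begin{proof}
Call $Y$ independent if $s(Y)\le0$. By (S1), subsets of independent sets are independent, the zeros are maximal independent sets, and $s(\emptyset)\le0\le s(E)$. By (S2), every independent set lies in a zero, and every dependent set $X$ contains a zero that extends any given independent subset of~$X$. So the maximal independent sets are the zeros, and every independent subset of a set $X$ extends to a maximal one.

If $s(I)=-1$, then $I+x$ is independent for every~$x$, by (S2). As $I$ contains no zero, the augmentation axiom follows. The matroid is uniform because every dependent set contains a base.
\end{proof}

\subsection{Levels}
From now on $E$ is an ordinal. Define
$$
\gamma_0=1,\qquad\gamma_1=\omega,\qquad\gamma_{\xi+1}=\gamma_\xi\cdot\cf\gamma_\xi\quad(\xi\ge1),
$$
taking suprema at limits. Each $\gamma_\xi$ is a power of~$\omega$, so
$$
\J_\xi=\{S\subseteq E:\otp S<\gamma_\xi\}
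$$
is an ideal. The members of $\J_{\xi+1}\sm\J_\xi$ have \emph{level}~$\xi$. Thus the non-empty finite sets have level~0, and we give $\emptyset$ level~$-1$. We shall often use that, for $\xi\ge1$,
\begin{equation}\label{closed}
\beta\cdot\delta<\gamma_\xi\quad\text{whenever $\beta<\gamma_\xi$ and $\delta<\cf\gamma_\xi$.}
\end{equation}
This is clear for $\xi=1$. For other successors it holds because an infinite regular cardinal is closed under ordinal multiplication. If $\xi$ is a limit and $\beta<\gamma_\zeta$ with $\zeta<\xi$, then $\zeta+\delta<\xi$ and $\beta\cdot\delta\le\gamma_\zeta\cdot\omega^\delta\le\gamma_{\zeta+\delta}$. By~\eqref{closed}, a union of fewer than $\cf\gamma_\xi$ members of $\J_\xi$ that lie in disjoint intervals is again in~$\J_\xi$.

Write $N\ll Z$ if $Z$ has higher level than~$N$, or if both are finite and $|N|<|Z|$. Write $Y\prec Y'$ if $Y\sm Y'\ll Y'\sm Y$. For $T\subseteq E$ put
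$$
\B_\xi(T)=\{Y\subseteq E:Y\sd T\in\J_\xi\}.
$$
An \emph{exact sign through~$T$} on $\B_\xi(T)$ is a function $s\colon\B_\xi(T)\to\{-1,0,1\}$ with $s(T)=0$ that satisfies (S2) and the following strengthening of~(S1).
\begin{enumerate}
\item[(S1$'$)] If $Y\prec Y'$, then $Y<_sY'$.
\end{enumerate}

\subsection{Signs at one level}
A \emph{$\xi$-sign through~$T$} is a function $t\colon\B_{\xi+1}(T)\to\{-1,0,1\}$ with $t(T)=0$ and the following properties.
\begin{enumerate}
\item[(L1)] If $Y\sd Y'\in\J_\xi$, then $t(Y)=t(Y')$.
\item[(L2)] If $Y\subseteq Y'$ and $Y'\sm Y\notin\J_\xi$, then $Y<_tY'$.
\item[(L3)] $t$ satisfies (S2).
\item[(L4)] Let $A\subseteq E$ have level greater than~$\xi$. If $A\cap Y=\emptyset$, then $t(Y\cup Z)=1$ for some $Z\subseteq A$ in $\J_{\xi+1}$. If $A\subseteq Y$, then $t(Y\sm Z)=-1$ for some $Z\subseteq A$ in $\J_{\xi+1}$.
\end{enumerate}
As our $0$-sign through $T$ we always take the sign of the integer $|Y\sm T|-|T\sm Y|$.

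\begin{lemma}\label{combine}
If there is a $\zeta$-sign through $T$ for all $\zeta<\xi$ and all $T\subseteq E$, then every $\B_\xi(T)$ carries an exact sign through~$T$.
\end{lemma}

\begin{lemma}\label{level}
Assume $\fd\le\fr$. For every $\xi$ and every $T\subseteq E$ there is a $\xi$-sign through~$T$.
\end{lemma}

Choosing $\xi$ with $E\in\J_\xi$, we obtain Theorem~\ref{uniform} from Lemmas~\ref{criterion}--\ref{level}. Lemma~\ref{combine} is proved in Section~\ref{sec:combine}.

Lemma~\ref{level} is proved by induction on $\xi$ in Sections~\ref{sec:measure}--\ref{sec:level}. To decide the sign of~$Y$, we look at $Y\sd T$ through a system of \emph{probes} of lower level, on which an exact sign is already available. The probes are indexed by at most $\sigma=\cf\gamma_\xi$ \emph{positions}, and $Y$ gets sign~1, roughly, if it has a large excess on a \emph{large} set of positions. However big the sets of level $\xi$ are, there are at most $2^\sigma$ sets of positions, so we need to provide for only $2^\sigma$ situations. The notion of a large set is designed so that every relevant interval contains a set whose positions of sign~1 do not form a large set, while its positions of sign at least~0 do. Such a set will be a zero.

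Selecting bases within a class modulo an ideal by the limiting behaviour of probes is also a step in the countable construction of~\cite{OAI}, where the probes are real-valued counts on finite initial segments.

Theorem~\ref{main}\,(i) is proved in Section~\ref{sec:sizes}, by pulling an exact sign back along a homomorphism from the power set of $\kappa$ onto that of~$\lambda$. Part~(ii) is proved in Section~\ref{sec:converse}.

\section{Combining the levels}\label{sec:combine}

In this section we prove Lemma~\ref{combine}. Fix $\zeta$-signs $t^T_\zeta$ through $T$ for all $\zeta<\xi$ and all~$T$. For each~$\zeta$, choose a representative from every class of subsets of $E$ modulo~$\J_\zeta$.

We define functions $s^T$ on $\B_\xi(T)$ for all $T$ at once. Put $s^T(T)=0$. If $Y\sd T$ has level $\zeta\ge0$, let $T'$ be the representative of $Y$ modulo~$\J_\zeta$, and put
$$
s^T(Y)=\begin{cases}t^T_\zeta(Y)&\text{if }t^T_\zeta(Y)\ne0,\\ s^{T'}(Y)&\text{otherwise.}\end{cases}
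$$
As $Y\sd T'$ has level less than~$\zeta$, this evaluation ends after finitely many steps.

Write $s=s^T$, and let $\beta<\xi$. By (L1), the members of a class $\B_{\beta+1}(Y)$ go through the same steps as long as the current level exceeds~$\beta$. Hence
\begin{equation}\label{ball}
\parbox{0.85\textwidth}{either $s$ is a non-zero constant on $\B_{\beta+1}(Y)$, or there is a $T'\in\B_{\beta+1}(Y)$ such that $s$ agrees with $t^{T'}_\beta$ wherever the latter is non-zero.}
\end{equation}
If the evaluation of $Y$ ends at level $\beta$, then the second alternative holds.

\begin{proof}[Proof of Lemma~\ref{combine}]
For (S1$'$), let $Y\prec Y'$, and let $\beta$ be the level of $Y'\sm Y$. In the first case of~\eqref{ball} we clearly have $Y<_sY'$. In the second case put $t=t^{T'}_\beta$. Then $Y<_tY'$, by (L1) and (L2) if $\beta\ge1$ and by counting if $\beta=0$. So again $Y<_sY'$.

For (S2) we may assume that $s(I)=-1$ and $s(X)=1$. We apply induction on the level $\beta$ of $X\sm I$. The second case of~\eqref{ball} holds for $\B_{\beta+1}(I)$, and $t=t^{T'}_\beta$ satisfies $t(I)\le0\le t(X)$. By (L3) there is a $Y$ between $I$ and $X$ with $t(Y)=0$. If $s(Y)=0$ we are done.

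Suppose that $s(Y)=-1$; the other case is symmetric. If $X\sm Y\in\J_\beta$, the induction hypothesis applies to $Y\subseteq X$. So let $X\sm Y$ have level~$\beta$. As $t(Y)=0$, the evaluation of $Y$ ends at some level $\zeta<\beta$. By (L4) and~\eqref{ball} for that level, there is a $Z\subseteq X\sm Y$ in $\J_{\zeta+1}$ with $s(Y\cup Z)=1$. Now the induction hypothesis applies to $Y\subseteq Y\cup Z$.
\end{proof}

\section{A measure on a regular cardinal}\label{sec:measure}

Throughout this section $\sigma$ is an infinite regular cardinal, and $\fd\le\fr$ is assumed if $\sigma=\omega$. Our aim is Lemma~\ref{measure}, which provides many independent random choices at every scale.

A \emph{club} is a closed unbounded subset of $\sigma$ containing~0. For $\delta$ in a club $C$ we write $\delta^*$ for the next element of~$C$, and call $[\delta,\delta^*)$ a \emph{block} of~$C$. Let $c_C(\alpha)$ be the first element of the block containing~$\alpha$. Let $\fd_\sigma$ be the least size of a family of functions $\sigma\to\sigma$ that dominates every such function eventually. Then $\sigma<\fd_\sigma$. Taking maxima with constants, we obtain a family of the same size that dominates every function everywhere.

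\begin{lemma}\label{long}
Given $f\colon\sigma\to\sigma$ and fewer than $\fd_\sigma$ functions $b\colon\sigma\to\sigma$, there is a club $C$ such that $f(\delta)<\delta^*$ for all $\delta\in C$, and each $b$ satisfies $b(\delta)<\delta^*$ for unboundedly many $\delta\in C$. If $\sigma>\omega$, then $C$ can be chosen inside any given club.
\end{lemma}

\begin{proof}
We may assume that all the functions are non-decreasing. Choose a non-decreasing $v\ge f$ that is not eventually dominated by any $b\circ b$, and a club $C$ with $v(\delta)<\delta^*$ for all $\delta\in C$. If $\delta^*\le b(\delta)$ for all large $\delta\in C$, then every large $\alpha$, with $\delta=c_C(\alpha)$, satisfies
$$
v(\alpha)\le v(\delta^*)<\delta^{**}\le b(b(\delta))\le b(b(\alpha)),
$$
a contradiction. By monotonicity, every club contained in $C$ has the required properties too.
\end{proof}

The proof of the next lemma uses descending sequences of clubs, as do Raghavan and Shelah~\cite{RS} in their work on splitting subsets of large regular cardinals.

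\begin{lemma}\label{split}
If $\A$ is a family of fewer than $\fd_\sigma$ unbounded subsets of~$\sigma$, then there is a function $\ell\colon\sigma\to\sigma$ that takes every value unboundedly often on every $A\in\A$.
\end{lemma}

\begin{proof}
Suppose first that $\sigma>\omega$. Given clubs $C'\subseteq C$, say that $\alpha$ \emph{drops} from $C$ to $C'$ if $c_{C'}(\alpha)<c_C(\alpha)$. Along a descending sequence of clubs, each $\alpha$ drops only finitely often. Moreover,
\begin{equation}\label{drop}
\parbox{0.85\textwidth}{for every club $C$ there is a club $C'\subseteq C$ such that every $A\in\A$ has unboundedly many elements that drop from $C$ to~$C'$.}
\end{equation}
Indeed, apply Lemma~\ref{long} to the functions that map $\delta$ to the first element of $A$ beyond the first element of $C$ above~$\delta$.

We next show that
\begin{equation}\label{two}
\text{some $X\subseteq\sigma$ makes $A\cap X$ and $A\sm X$ unbounded for all $A\in\A$.}
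\end{equation}
Apply~\eqref{drop} repeatedly, each time to the sets of those elements of the $A\in\A$ that have dropped at all earlier steps. This yields clubs $C_0\supseteq C_1\supseteq\cdots$ such that, if $k(\alpha)<\omega$ is the number of drops of~$\alpha$, then for all $A\in\A$ and $n<\omega$ unboundedly many $\alpha\in A$ have $k(\alpha)\ge n$. As $\sigma>\omega$, Lemma~\ref{long} gives a club $F_0$ such that each $A$ has unboundedly many blocks of $F_0$ on whose intersection with $A$ the function $k$ is unbounded.

For each $A$ choose an unbounded $A'\subseteq A$ on which $k$ is constant. Construct clubs $F_0\supseteq F_1\supseteq\cdots$ as before, now for the sets~$A'$, and let $k'(\alpha)$ be the number of drops along this sequence. Put $X=\{\alpha:k(\alpha)>k'(\alpha)\}$. Each $A'\sm X$ is unbounded by construction. Each $A\cap X$ is unbounded because $k'$ is constant on the blocks of~$F_0$. This proves~\eqref{two}.

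For $\sigma=\omega$, statement~\eqref{two} is our hypothesis $\fd\le\fr$. In either case we can iterate it, applying it next to the sets $A\sm X$, and so on. We obtain a function $\sigma\to\omega$ that takes every value unboundedly often on every member of the given family. If $\sigma=\omega$ this completes the proof.

If $\sigma>\omega$, use~\eqref{drop} to find descending clubs $(G_l)_{l<\sigma}$ such that, for each~$l$, every $A\in\A$ has unboundedly many elements that drop from $G_l$ to~$G_{l+1}$. Let $\Phi(\alpha)$ be the finite set of those $l$ at which $\alpha$ drops. For each $A$ and $l$ there are $r<\omega$ and an unbounded $A_l\subseteq A$ such that $l$ is the $r$th element of $\Phi(\alpha)$ for all $\alpha\in A_l$. There are fewer than $\fd_\sigma$ sets~$A_l$, so some $n\colon\sigma\to\omega$ takes every value unboundedly often on each of them. Let $\ell(\alpha)$ be the $n(\alpha)$th element of $\Phi(\alpha)$, or $0$ if there is none.
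\end{proof}

The next construction runs along a dominating family, like Canjar's constructions of ultrafilters~\cite{Canjar}.

\begin{lemma}\label{measure}
There are a finitely additive probability measure $\mu$ on all subsets of~$\sigma$, clubs $C_a$ and disjoint families $\D_a$ $(a<\fd_\sigma)$ with the following properties.
\begin{enumerate}
\item[\rm(i)] Bounded sets are null.
\item[\rm(ii)] Each $\D_a$ consists of $2^\sigma$ unions of blocks of~$C_a$. The members of $\D=\bigcup_a\D_a$ have measure $\frac12$ and are stochastically independent.
\item[\rm(iii)] For every $g\colon\sigma\to\sigma$ there is an $a$ such that $g(\delta)<\delta^*$ for all $\delta\in C_a$ and the set $\bigcup_{\delta\in C_a}[\delta,g(\delta))$ is null.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(f_a)_{a<\fd_\sigma}$ dominate every function everywhere, with $f_a(\delta)\ge\delta$. We choose recursively clubs $C_a$ with $f_a(\delta)<\delta^*$ for all $\delta\in C_a$, and functions $\ell_a\colon C_a\to\sigma$. With
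$$
U(a,l)=\bigcup\,\{[f_a(\delta),\delta^*):\delta\in C_a,\ \ell_a(\delta)=l\},
$$
we require that
\begin{equation}\label{fip}
U(a_1,l_1)\cap\dots\cap U(a_n,l_n)\text{ is unbounded whenever }a_1<\dots<a_n.
\end{equation}
At step $a$ there are fewer than $\fd_\sigma$ such intersections $U$ formed from earlier steps, including the empty intersection~$\sigma$. Let $b_U(\delta)$ be the least element of $U$ that is at least $f_a(\delta)$. Obtain $C_a$ from Lemma~\ref{long}, applied to $f_a$ and the~$b_U$. Obtain $\ell_a$ from Lemma~\ref{split}, applied to the sets $\{\delta\in C_a:b_U(\delta)<\delta^*\}$. Then every $U\cap U(a,l)$ is unbounded, as required.

Fix an independent family of $2^\sigma$ sets $H\subseteq\sigma$. For each $H$, put into $\D_a$ the union of the blocks $[\delta,\delta^*)$ of $C_a$ with $\ell_a(\delta)\in H$. Consider the ideal generated by the bounded sets and the sets $\bigcup_{\delta\in C_a}[\delta,f_a(\delta))$. By~\eqref{fip}, the members of $\D$ generate a free Boolean algebra modulo this ideal. Give this algebra the product measure, and extend it to the whole quotient algebra by the Hahn--Banach theorem.
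\end{proof}

\section{Probes}\label{sec:probes}

For this section and the next two, fix $\xi\ge1$. Write $\xi=\xi_0+k$, where $k<\omega$ and $\xi_0$ is $1$ or a limit. Put
$$
\gamma=\gamma_\xi,\qquad\rho=\gamma_{\xi_0},\qquad\sigma=\cf\rho=\cf\gamma,
$$
so that $\gamma=\rho\cdot\sigma^k$. Let $\mu$, $C_a$ and $\D_a$ be as in Lemma~\ref{measure}. We shall cut out of every $S\in\J_{\xi+1}$ subsets of order type less than~$\rho$, in a way that is almost compatible with passing to subsets of~$S$.

\subsection{Definition of the probes}
For every ordinal $\eta$ of cofinality $\sigma$ fix a \emph{ladder}: a continuous increasing sequence $(\eta_j)_{j<\sigma}$ with $\eta_0=0$ and supremum~$\eta$.

A set $S\in\J_{\xi+1}$ divides uniquely into fewer than $\sigma$ consecutive \emph{pieces} of order type~$\gamma$, followed by a remainder in~$\J_\xi$. The \emph{$j$th cell} of a piece $V$ with supremum $\eta$ is $V\cap[\eta_j,\eta_{j+1})$. Cells lie in~$\J_\xi$.

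Let $Q=Q_k=(\sigma\times\sigma)^k$; its elements are the \emph{rows}. We define filters $\F_k$ on $Q_k$ recursively. The set $Q_0$ is a singleton, with the trivial filter. A set $R$ lies in $\F_{k+1}$ if for all large~$j_1$, and then all large~$j_2$, we have $\{q:(j_1,j_2,q)\in R\}\in\F_k$. These filters are closed under intersections of fewer than $\sigma$ sets.

By recursion on $k$ we define, for $S\in\J_{\xi+1}$, an \emph{index} $\iota\colon S\to\sigma$ and sets $S^q\subseteq S$ for $q\in Q$. On the remainder let $\iota=0$.
\begin{itemize}
\item If $k=0$, let $\iota=j$ on all $j$th cells, and let $S^q$ be the union of the pieces.
\item If $k>0$, use on each cell $W$ the index already defined for $W$ with $\xi-1$ in place of~$\xi$. Let $S^{(j_1,j_2,q)}$ be the union of the sets $W^q$ over all $j$th cells $W$ with $j_1\le j<j_2$.
\end{itemize}
A \emph{position} is a pair $u=(q,i)\in Q\times\sigma$, and the \emph{probe} of $S$ at $u$ is
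$$
S^u=S^{q,i}=\{x\in S^q:\iota(x)<i\}.
$$
By~\eqref{closed} and induction, every probe has order type less than~$\rho$.

\subsection{Properties of the probes}
Call a family of sets $(N_{q,i})$ \emph{bounded} if $\sup_i\otp N_{q,i}<\rho$ for $\F_k$-almost all~$q$.

\begin{lemma}\label{coherent}
Let $W\subseteq S\in\J_{\xi+1}$.
\begin{enumerate}
\item[\rm(i)] The family of the sets $W^u\sd(W\cap S^u)$ is bounded.
\item[\rm(ii)] If $W\in\J_\xi$, the family of the sets $W\cap S^u$ is bounded. Otherwise $\otp(W\cap S^{q,i})$ tends to $\rho$ as $i\to\sigma$, for $\F_k$-almost all~$q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a piece $V$ of $S$ \emph{full} if $\otp(W\cap V)=\gamma$. As $\gamma$ is a power of~$\omega$, the set $W\cap V$ then shares a final segment with a piece of~$W$, the \emph{partner} of~$V$. Conversely, by~\eqref{closed}, every piece of $W$ is the partner of a full piece. In particular, there is a full piece if and only if $W\notin\J_\xi$.

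Let $k=0$. The points of $W$ that do not lie in both a full piece and its partner form a set in $\J_\xi$, by~\eqref{closed}. All other points have the same index in $W$ as in~$S$. This gives~(i), and (ii) is immediate.

Let $k>0$. As there are fewer than $\sigma$ pieces, the following holds for all large~$j$. The $j$th cell of every full piece meets $W$ in exactly the $j$th cell of its partner, and the $j$th cell of every other piece meets $W$ in a member of $\J_{\xi-1}$. Here we use that a set of order type less than $\gamma=\gamma_{\xi-1}\cdot\sigma$ meets fewer than $\sigma$ cells in a set outside $\J_{\xi-1}$.

Given large $j_1$ and any~$j_2$, apply the induction hypothesis to each of the fewer than $\sigma$ cells involved: (i) for those of full pieces, and (ii) for the others. The cells lie in disjoint intervals, so by~\eqref{closed} and the completeness of $\F_{k-1}$ the union of the resulting bounded families is bounded. This gives (i) and the first half of~(ii).

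Finally, if $V$ is full, then unboundedly many of its cells meet $W$ in a set outside $\J_{\xi-1}$. For otherwise a final segment of $W\cap V$ would have order type at most $\gamma_{\xi-1}$, by~\eqref{closed}. For every $j_1$ and all large $j_2$, the interval $[j_1,j_2)$ contains the number of such a cell, and the second half of (ii) follows by induction.
\end{proof}

The next lemma is the reason for our choice of the ordinals~$\gamma_\xi$.

\begin{lemma}\label{growth}
Let $A\subseteq E$ have level greater than~$\xi$, and let $b\colon\sigma\to\rho$ be non-decreasing and cofinal. Then $A$ has a subset $Z$ of order type $\gamma$ such that, for $\F_k$-almost all~$q$, we have $\otp Z^{q,i}\ge b(i)$ for $\mu$-almost all~$i$.
\end{lemma}

\begin{proof}
We may assume that $\otp A=\gamma\cdot\sigma$. Let $\eta=\sup A$ and $A_j=A\cap[\eta_j,\eta_{j+1})$. As in the previous proof, the set $H=\{j:A_j\notin\J_\xi\}$ is unbounded.

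If $k=0$, let $j(\delta)$ be the least element of $H\sm\delta$. Apply Lemma~\ref{measure}\,(iii) to $g(\delta)=j(\delta)+1$. For each $\delta\in C_a$ choose a subset of $A_{j(\delta)}$ of order type $b(\delta^*)$, and let $Z$ be the union of these sets. By~\eqref{closed}, $Z$ has order type~$\gamma$, and its supremum is~$\eta$. For $g(\delta)\le i<\delta^*$ we have $\otp Z^{q,i}\ge b(\delta^*)\ge b(i)$.

If $k>0$, choose $Z_j\subseteq A_j$ by the induction hypothesis for each $j\in H$, and let $Z$ be their union. Again $Z$ has order type $\gamma$ and supremum~$\eta$, and the $Z_j$ are its non-empty cells. Whenever $j\in H\cap[j_1,j_2)$, the probe of $Z$ at $((j_1,j_2,q),i)$ contains~$Z_j^{q,i}$.
\end{proof}

\section{Large sets of positions}\label{sec:large}

In this section we define the large sets and prove that a set which is not large fails to be so in a robust way.

Fix an ultrafilter $p\supseteq\F_k$ on~$Q$; \emph{most rows} will mean a set of rows in~$p$. For $P\subseteq Q\times\sigma$ let $P_q=\{i:(q,i)\in P\}$, and let
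$$
\bar\mu(P)=\lim_{q\to p}\mu(P_q).
$$
This is a finitely additive probability measure, to which `almost all positions' refers. We identify $D\in\D$ with $Q\times D$.

A \emph{pointer} is a map $\tau\colon(q,i)\mapsto(q,i')$ on the positions such that always $i'\le i$, and in each row $i'\to\sigma$ as $i\to\sigma$. There are at most $2^\sigma$ pointers. So we can assign a pointer $\tau_D$ to every $D\in\D$ in such a way that
\begin{equation}\label{assign}
\text{every pointer is assigned to uncountably many members of each~$\D_a$.}
\end{equation}

Call $P\subseteq Q\times\sigma$ \emph{large} if there are distinct $D_1,\dots,D_n\in\D$, with $n\ge0$, such that for each $j=0,\dots,n$
\begin{equation}\label{large}
\tau_j(u)\in P\quad\text{for almost all }u\in D_{j+1}\cap\dots\cap D_n.
\end{equation}
Here $\tau_0$ is the identity, $\tau_j=\tau_{D_j}$ for $j\ge1$, and the empty intersection is $Q\times\sigma$.

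Supersets of large sets are large. Sets of measure~1 are large, as $n=0$ shows, and null sets are not, as $j=0$ shows. A large set stays large if we delete a set that is bounded in most rows, because the preimage of such a set under a pointer is null.

\begin{lemma}\label{robust}
If $P$ is not large, there is a countable $\Sigma\subseteq\D$ with the following property. For all distinct $D_1,\dots,D_n,D\in\D$ with $D\notin\Sigma$ there is a~$j$, with $j=0$ or $D_j\in\Sigma$, such that
$$
\bar\mu\big(\{u:\tau_j(u)\notin P\}\cap D_{j+1}\cap\dots\cap D_n\sm D\big)>0.
$$
\end{lemma}

\begin{proof}
The products of finitely many of the functions $2\cdot1_D-1$, $D\in\D$, are orthonormal. By Bessel's inequality, the indicator function of any set $F$ is orthogonal to all but countably many of them. Let $\Sigma(F)$ be the countable set of those $D$ that occur in the exceptional products. Expanding indicator functions into products shows that
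$$
\bar\mu(F\cap B\cap B')=\bar\mu(F\cap B)\,\bar\mu(B')
$$
whenever $\Sigma\supseteq\Sigma(F)$, the set $B$ is a Boolean combination of members of~$\Sigma$, and $B'$ is one of members of $\D\sm\Sigma$.

Choose a countable $\Sigma$ that contains $\Sigma(\{u:\tau(u)\notin P\})$ whenever $\tau$ is the identity or $\tau=\tau_{D'}$ with $D'\in\Sigma$. The subsequence of $D_1,\dots,D_n$ that lies in $\Sigma$ does not witness that $P$ is large. So for some $j$ with $j=0$ or $D_j\in\Sigma$, the set $\{u:\tau_j(u)\notin P\}$ meets the intersection of the later members of the subsequence in a set of positive measure. Intersecting with the other later $D_l$ and with the complement of $D$ multiplies this measure by a power of~$\frac12$.
\end{proof}

\section{The sign at one level}\label{sec:level}

In this section we prove Lemma~\ref{level} for~$\xi$, assuming it for all smaller ordinals. Fix $T\subseteq E$. By Lemma~\ref{combine} there is an exact sign $s$ through $T$ on $\B_{\xi_0}(T)$.

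\subsection{Excess and deficit}
For $W\in\B_{\xi_0}(T)$ define the \emph{excess} and the \emph{deficit}
$$
e(W)=\min\{\otp N:s(W\sm N)\le0\},\qquad d(W)=\min\{\otp N:s(W\cup N)\ge0\},
$$
where $N$ ranges over $\J_{\xi_0}$. Both exist and are less than~$\rho$, since $s(T)=0$.

For $\beta<\rho$ define $\bar\beta<\rho$ as $6\beta+1$ if $\rho=\omega$, and otherwise as the least $\gamma_\zeta>\beta$ with $\zeta\ge1$. The map $\beta\mapsto\bar\beta$ is non-decreasing. If $N$ is a union of at most three sets of order type at most~$\beta$, then
\begin{equation}\label{bar}
\otp N<\bar\beta,\qquad\text{and}\qquad N\ll Z\sm N\text{ whenever }\otp Z\ge\bar\beta.
\end{equation}
By the first of these statements,
\begin{equation}\label{lipschitz}
\text{if $e(W)\le\beta$ and $\otp(W'\sm W)\le\beta$, then $e(W')<\bar\beta$.}
\end{equation}
The second implies that
\begin{equation}\label{overshoot}
\text{if $d(W)\le\beta$, $\otp(W\sm W')\le\beta$ and $\otp(W'\sm W)\ge\bar\beta$, then $e(W')>\beta$.}
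\end{equation}
Indeed, choose $N$ of order type at most $\beta$ with $s(W\cup N)\ge0$. Every $N'$ of order type at most $\beta$ satisfies $W\cup N\prec W'\sm N'$, and hence $s(W'\sm N')=1$.

\subsection{Heavy sets}
Given $Y\in\B_{\xi+1}(T)$ and an \emph{ambient} set $S\in\J_{\xi+1}$ containing $Y\sd T$, put
$$
Y_u=(Y\cap S^u)\cup(T\sm S^u)\in\B_{\xi_0}(T).
$$
A function from positions to $\rho$ \emph{diverges on~$P$} if, in most rows~$q$, it exceeds each $\beta<\rho$ at all large $i\in P_q$. Call $Y$ \emph{heavy} if $u\mapsto e(Y_u)$ diverges on some large set.

By Lemma~\ref{coherent}, changing $S$, or changing $Y$ by a member of~$\J_\xi$, changes the sets $Y_u$ only by a bounded family. By~\eqref{lipschitz}, neither affects whether $Y$ is heavy. Supersets of heavy sets in $\B_{\xi+1}(T)$ are heavy.

\begin{lemma}\label{heavy}
Let $Y,Y'\in\B_{\xi+1}(T)$ have a common ambient set~$S$, and let $Y'\sm Y\notin\J_\xi$. Suppose that for every $u$ in some large set there is a $\beta<\rho$ with
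$$
d(Y_u)\le\beta,\qquad\otp\big((Y\sm Y')\cap S^u\big)\le\beta,\qquad\otp\big((Y'\sm Y)\cap S^u\big)\ge\bar\beta.
$$
Then $Y'$ is heavy.
\end{lemma}

\begin{proof}
By Lemma~\ref{coherent}\,(ii), the last of these order types tends to $\rho$ in most rows. In such a row, for any $\beta_0<\rho$, we may therefore replace $\beta$ with $\max(\beta,\beta_0)$ at all large~$i$. Then $e(Y'_u)>\beta_0$ by~\eqref{overshoot}.
\end{proof}

For $Y\in\B_{\xi+1}(T)$ we now define
$$
t(Y)=\begin{cases}
\phantom{-}1&\text{if $Y$ is heavy,}\\
\phantom{-}0&\text{if $Y$ is not heavy, but $Y\cup Z$ is for every $Z\subseteq E\sm Y$ of level $\xi$,}\\
-1&\text{otherwise.}
\end{cases}
$$
Then (L1) and (L2) hold. Zeros of $t$ can be recognized as follows.

\begin{lemma}\label{zero}
If $\{u:s(Y_u)=1\}$ is not large, then $Y$ is not heavy. If, moreover, $\{u:s(Y_u)\ge0\}$ is large, then $t(Y)=0$.
\end{lemma}

\begin{proof}
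The first assertion holds because $e(Y_u)>0$ means that $s(Y_u)=1$. For the second, let $Z\subseteq E\sm Y$ have level~$\xi$, and add $Z$ to the ambient set. This changes the $Y_u$ by a bounded family, so in most rows $d(Y_u)$ is now bounded on the given large set. By Lemma~\ref{coherent}\,(ii), the hypothesis of Lemma~\ref{heavy} holds for $Y'=Y\cup Z$ on that large set, apart from a set that is bounded in most rows.
\end{proof}

In particular $t(T)=0$. It remains to verify (L4) and (L3).

\begin{claim}
$t$ satisfies {\rm(L4)}.
\end{claim}

\begin{proof}
Put $N=Y\sd T$. We may assume that $A\cap N=\emptyset$. Enumerate $Q$ in order type at most~$\sigma$, and choose a non-decreasing cofinal $b_0\colon\sigma\to\rho$ such that $b_0(i)\ge\otp N^{q,i}$ for the first $i$ rows~$q$. Let $b_{r+1}(i)=\overline{b_r(i)}$. Obtain $Z\subseteq A$ from Lemma~\ref{growth} for~$b_3$, and use $S=N\cup Z$ as the ambient set. By Lemma~\ref{coherent}\,(i) and~\eqref{bar}, almost all $u=(q,i)$ satisfy
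$$
\otp(N\cap S^u)\le b_1(i)\qquad\text{and}\qquad\otp(Z\cap S^u)\ge b_2(i).
$$
If $A\cap Y=\emptyset$, then $Z\cap T=\emptyset$, and Lemma~\ref{heavy}, applied to $T$ and $Y\cup Z$, shows that $t(Y\cup Z)=1$.

If $A\subseteq Y$, then $Z\subseteq T$, and $(Y\sm Z)_u\prec T$ for almost all~$u$. So $Y\sm Z$ is not heavy, by Lemma~\ref{zero}. Deleting a further subset of $A\sm Z$ of level $\xi$ makes the sign~$-1$, by (L2).
\end{proof}

\subsection{Finding a zero in an interval}

\begin{claim}
$t$ satisfies {\rm(L3)}.
\end{claim}

\begin{proof}
Let $I\subseteq X$ with $t(I)=-1$ and $t(X)=1$. Choose $Z\subseteq E\sm I$ of level $\xi$ such that $I\cup Z$ is not heavy. Let $S$ be a common ambient set for $I$, $X$ and $I\cup Z$, with index~$\iota$. Note that $X\sm I\subseteq S$.

Let $P^1$ be a large set on which $e(X_u)$ diverges, and put
$$
P^0=\big\{u:\otp(Z\cap S^u)\ge\overline{d(I_u)}\big\}.
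$$
By Lemma~\ref{heavy}, $P^0$ is not large. By Lemma~\ref{coherent}\,(ii), $d(I_u)$ diverges on the complement of~$P^0$. As $P^1$ is large and $P^0$ is not, $P^1\sm P^0$ is unbounded in most rows. Let $R\in p$ be a set of rows in which this holds and both divergences take place. Enumerate $R$ in order type at most~$\sigma$, and for $\delta<\sigma$ let $R_\delta$ consist of its first $\delta$ rows.

We shall construct $Y$ block by block. At the start of a block we make the sign $s$ vanish at one position in each row. On the rest of the block we follow either $X$ or~$I$, according to a member of~$\D$.

\medbreak\noindent\emph{Choosing the blocks.}
Fix $\delta<\sigma$. For the rows $q\in R_\delta$ in turn, let $j(\delta,q)$ be the supremum of $\delta$ and the ordinals $i(\delta,q')$ for earlier rows~$q'$. Choose $i=i(\delta,q)>j(\delta,q)$ in $P^1_q\sm P^0_q$ so large that
\begin{equation}\label{room}
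e(X_{q,i})\text{ and }d(I_{q,i})\text{ both exceed }\otp S^{q,j(\delta,q)}.
\end{equation}
Let $\delta'<\sigma$ be the supremum of $\delta$ and all the $i(\delta,q)$. Choose $g(\delta)\ge\delta'$ so that for all $q\in R_\delta$ and $i\ge g(\delta)$,
\begin{equation}\label{deep}
e(X_{q,i})>\otp S^{q,\delta'}\text{ if }i\in P^1_q,\qquad d(I_{q,i})>\otp S^{q,\delta'}\text{ if }i\notin P^0_q.
\end{equation}

Let $D_1,\dots,D_n$ witness that $P^1$ is large, and obtain $\Sigma$ from Lemma~\ref{robust} for~$P^0$. List the identity and the pointers of the members of $\Sigma\cup\{D_1,\dots,D_n\}$ as $(\vartheta_l)_{l<\omega}$. Choose $g'(\delta)\ge g(\delta)$ so large that the second coordinate of $\vartheta_l(q,i)$ is at least $g(\delta)$ whenever $i\ge g'(\delta)$, $q\in R_\delta$ and $l<\min(\delta,\omega)$. Let $C_a$ be given by Lemma~\ref{measure}\,(iii) for~$g'$.

Call $(q,i)$ \emph{deep} if $q\in R_\delta$ and $g'(\delta)\le i<\delta^*$ for some $\delta\in C_a$. Almost all positions are deep. Define a pointer $\tau$ by mapping each such position to $(q,i(\delta,q))$, and every other position to itself. By~\eqref{assign} there is a $D\in\D_a$, not in $\Sigma\cup\{D_1,\dots,D_n\}$, with $\tau_D=\tau$.

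\medbreak\noindent\emph{Constructing $Y$.}
We decide which elements of $X\sm I$ to add to $I$ in the order of their index, going through the blocks $[\delta,\delta^*)$ of~$C_a$.

The intervals $[j(\delta,q),i(\delta,q))$ for $q\in R_\delta$ partition $[\delta,\delta')$. Consider one of them, $[j,i)$ say, when all elements of smaller index have been decided. If we add no element with index in $[j,i)$, then $Y_{q,i}$ exceeds $I_{q,i}$ only by a subset of $S^{q,j}$, and so has sign $-1$ by~\eqref{room}. If we add all of them, then $Y_{q,i}\supseteq X_{q,i}\sm S^{q,j}$, which has sign~1. By (S2) for~$s$, we can add some of them so that $s(Y_{q,i})=0$. Later decisions do not affect $Y_{q,i}$. Hence
\begin{equation}\label{tie}
s(Y_{\tau(u)})=0\quad\text{for almost all }u.
\end{equation}

Of the elements with index in $[\delta',\delta^*)$ we add all if the block is contained in~$D$, and none otherwise. Let $q\in R_\delta$ and $g(\delta)\le i<\delta^*$. By~\eqref{deep}, $s(Y_{q,i})=1$ if the block is contained in $D$ and $i\in P^1_q$, while $s(Y_{q,i})=-1$ if the block avoids $D$ and $i\notin P^0_q$.

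For each~$l$, almost all $u$ are deep positions in a block with $\delta>l$. Then $\vartheta_l(u)$ lies in the same row, with second coordinate in $[g(\delta),\delta^*)$. So for each $l$ and almost all~$u$,
\begin{align}
s(Y_{\vartheta_l(u)})&=\phantom{-}1&&\text{if $u\in D$ and $\vartheta_l(u)\in P^1$,}\label{on}\\
s(Y_{\vartheta_l(u)})&=-1&&\text{if $u\notin D$ and $\vartheta_l(u)\notin P^0$.}\label{off}
\end{align}

\medbreak\noindent\emph{The sign of $Y$.}
By \eqref{tie} and~\eqref{on}, the sequence $D_1,\dots,D_n,D$ witnesses that $\{u:s(Y_u)\ge0\}$ is large.

On the other hand, no sequence $D'_1,\dots,D'_r$ witnesses that $\{u:s(Y_u)=1\}$ is large. If $D=D'_j$ for some~$j$, then \eqref{large} fails for this~$j$, by~\eqref{tie}. Otherwise Lemma~\ref{robust} provides a $j$ whose pointer is one of the~$\vartheta_l$ and avoids $P^0$ on a subset of $D'_{j+1}\cap\dots\cap D'_r\sm D$ of positive measure. Then \eqref{large} fails for this~$j$, by~\eqref{off}.

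Hence $t(Y)=0$ by Lemma~\ref{zero}.
\end{proof}

This completes the proofs of Lemma~\ref{level} and Theorem~\ref{uniform}.

\section{Bases of different sizes}\label{sec:sizes}

In this section we prove Theorem~\ref{main}\,(i). Let $\kappa<\lambda$ be infinite with $2^\kappa=2^\lambda$. By induction, $|\gamma_\zeta|=|\zeta|$ for all infinite~$\zeta$.

Put $\xi=\kappa+\omega$. Let the ordinal $E$ consist of consecutive intervals $K$, $L$ and $L'$ of order types $\gamma_\xi$, $\gamma_\lambda$ and $\gamma_{\lambda+1}$. Then $|K|=\kappa$ and $|L|=|L'|=\lambda$. As the ladder of $\sup K$ we take $\eta_0=0$ and $\eta_{n+1}=\eta_n+\gamma_{\kappa+n}$, and we put $K_n=[\eta_n,\eta_{n+1})$. Let $s$ be the exact sign through $L$ on all subsets of $E$ constructed in Sections~\ref{sec:combine} and~\ref{sec:level}.

\subsection{A homomorphism}
For every non-decreasing unbounded $f\colon\omega\to\omega$ with $f(n)\le n$, let $K^f$ consist of the first $\gamma_{\kappa+f(n)}$ elements of each~$K_n$.

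\begin{lemma}\label{hom}
There is a Boolean homomorphism $h$ from the power set of $K$ onto that of $L'$ which maps to $\emptyset$ all subsets of $K$ in $\J_\xi$ and all the sets $K\sm K^f$.
\end{lemma}

\begin{proof}
Each $K_n$ is a union of consecutive intervals of order type~$\kappa$, and so is each $K_n\cap K^f$. Choose $\pi\colon K\to\kappa$ so that every fibre meets each of these intervals in $\kappa$ points. Then every fibre meets $K_n\cap K^f$ in a set of order type $\gamma_{\kappa+f(n)}$, and so meets $K^f$ in a set outside~$\J_\xi$. As $K^f\cap K^g=K^{\min(f,g)}$, no fibre lies in the ideal generated by the sets named in the lemma.

The preimages under $\pi$ of an independent family of size $2^\kappa$ therefore generate a free Boolean algebra modulo this ideal. As $2^\kappa=2^\lambda$, this algebra can be mapped onto the power set of~$L'$. Extend this map by Sikorski's theorem.
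\end{proof}

\begin{lemma}\label{dominate}
Every $A\subseteq K$ with $h(A)\ne\emptyset$ has a partition $A=A_1\cup A_2$ with $h(A_1)=\emptyset$ such that, for all $Y\subseteq E\sm A_1$ and $N\subseteq A_2$,
$$
s(Y)\ge0\quad\text{implies}\quad s\big((Y\sm N)\cup A_1\big)=1.
$$
\end{lemma}

\begin{proof}
As $A\notin\J_\xi$, the level of $A\cap\eta_n$ tends to~$\xi$. Choose $f$ so that this level exceeds $\kappa+f(n)$ for all large~$n$, and put $A_1=A\sm K^f$ and $A_2=A\cap K^f$. Then $h(A_1)=\emptyset$, and $A_2\cap\eta_n$ has level at most $\kappa+f(n)$. Split $A_1$ into the sets $Z$ and $Z'$ of its even-numbered and odd-numbered elements. For large~$n$, both $Z\cap\eta_n$ and $Z'\cap\eta_n$ have the same level as $A\cap\eta_n$.

Let $s(Y)\ge0$, and put $Y'=(Y\sm N)\cup A_1\in\B_{\xi+1}(Y)$. If $s$ is constant on this class, then $s(Y')=1$ in the first case of~\eqref{ball}. So we may assume that $s$ agrees on it with a $\xi$-sign $t$ from Section~\ref{sec:level} wherever $t$ is non-zero. Then $t(Y)\ge0$, so $Y\cup Z$ is heavy. Hence $d((Y\cup Z)_u)=0$ on a large set, for an ambient set $S$ containing~$K$.

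At level $\xi$ there is only one row, and the positions are the integers. By Lemma~\ref{coherent}, for every $W\subseteq K$ the sets $W\cap S^n$ and $W\cap\eta_n$ differ by a bounded family. So $Z'\cap S^n$ has higher level than $N\cap S^n$ for all large~$n$. Lemma~\ref{heavy}, applied to $Y\cup Z$ and~$Y'$ with $\beta=\otp(N\cap S^n)$, shows that $Y'$ is heavy. Thus $s(Y')=1$.
\end{proof}

\subsection{The matroid}
For $Y\subseteq K\cup L$ put
$$
\varphi(Y)=Y\cup h(Y\cap K)\qquad\text{and}\qquad s'(Y)=s(\varphi(Y)).
$$
Then $s'$ satisfies (S1), and $s'(L)=0$. As $L\prec K\cup L'=\varphi(K)$, we have $s'(K)=1$.

\begin{claim}\label{pullback}
$s'$ satisfies {\rm(S2)}.
\end{claim}

\begin{proof}
Let $I\subseteq X\subseteq K\cup L$ with $s'(I)\le0\le s'(X)$, and put $A=(X\sm I)\cap K$. If $h(A)=\emptyset$, then $\varphi$ maps the sets between $I$ and $X$ onto those between $\varphi(I)$ and $\varphi(X)$, and (S2) for $s$ applies. Otherwise let $A_1,A_2$ be as in Lemma~\ref{dominate}. By the case just treated, it suffices to find a $Y$ with $I\subseteq Y\subseteq X\sm A_1$ and
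$$
s'(Y)\le0\le s'(Y\cup A_1).
$$
We may assume that neither $I$ nor $X\sm A_1$ is such a set, so
$$
s(\varphi(I)\cup A_1)=-1\qquad\text{and}\qquad s(\varphi(X)\sm A_1)=1.
$$
Lemma~\ref{dominate} gives $s(\varphi(I)\cup A_2)=-1$. By (S2) for~$s$, there is a $W$ between $\varphi(I)\cup A_2$ and $\varphi(X)\sm A_1$ with $s(W)=0$.

Now $W\cap L'$ lies between $h(I\cap K)$ and $h(I\cap K)\cup h(A_2)$. As $h$ is onto, there is a $Z\subseteq A_2$ with $h(Z)=W\cap h(A_2)$. Put $N=A_2\sm Z$ and $Y=W\sm(L'\cup N)$. Then $\varphi(Y)=W\sm N$ and $\varphi(Y\cup A_1)=(W\sm N)\cup A_1$. So $s'(Y)\le0$, and $s'(Y\cup A_1)=1$ by Lemma~\ref{dominate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(i)]
By Lemma~\ref{criterion} and Claim~\ref{pullback}, the zeros of $s'$ are the bases of a uniform matroid on $K\cup L$ in which $L$ is a base and $K$ is spanning. Let $\kappa\le\nu\le\lambda$. Any subset of $L$ of size $\nu$ extends to a base by adding elements of~$K$, and this base has size~$\nu$.
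\end{proof}

\section{The converse}\label{sec:converse}

It remains to prove Theorem~\ref{main}\,(ii), which follows at once from the next two propositions.

\begin{proposition}\label{chains}
If a matroid has bases $K$ and~$L$, then every chain of subsets of $L$ has at most $2^{|K|}$ members.
\end{proposition}

\begin{proof}
For each $X\subseteq L$ choose $f(X)\subseteq K\sm X$ such that $X\cup f(X)$ is a base. If $X\subsetneq X'$ and $f(X)=f(X')$, then one base is a proper subset of another. So $f$ is injective on every chain.
\end{proof}

\begin{proposition}\label{tree}
Let $\kappa<\lambda$ be infinite. If $2^\kappa<2^\lambda$ and $2^\kappa<\kappa^{+\kappa^+}$, then $\lambda$ has a chain of more than $2^\kappa$ subsets.
\end{proposition}

\begin{proof}
Put $\nu=2^\kappa$, and let $\theta$ be the least cardinal with $2^\theta>\nu$. Then $\kappa<\theta\le\min(\lambda,\nu)$, and the tree of 0--1 sequences of length less than $\theta$ has $\nu$ nodes. The cardinal $\theta$ is regular, since otherwise $2^\theta\le\nu^{\cf\theta}=\nu$.

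Every set of size $\nu'$, where $\theta\le\nu'<\theta^{+\theta}$, has a family of at most $\nu'$ subsets of size $\theta$ such that each of its subsets of size $\theta$ meets one of them in $\theta$ points. This follows by induction on~$\nu'$. For if $\nu'>\theta$, then $\cf\nu'\ne\theta$, so every subset of $\nu'$ of size $\theta$ has $\theta$ points in a proper initial segment.

Apply this to the set of nodes. The tree has $2^\theta>\nu$ branches of length~$\theta$, so one member of the family meets more than $\nu$ of them cofinally. Its down-closure $U$ has size $\theta$ and contains these branches. For each such branch~$x$, take the set of those nodes in $U$ that are lexicographically at most the initial segment of $x$ of the same length. These sets increase strictly with the lexicographic order of the branches. They form a chain of more than $\nu$ subsets of a set of size $\theta\le\lambda$.
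\end{proof}

Corollary~\ref{weak} follows from Theorem~\ref{main}, because a matroid with a finite base has all its bases of that same size~\cite[Lemma~3.7]{Axioms}.

\begin{thebibliography}{99}

\bibitem{ADP}
E.~Aigner-Horev, R.~Diestel and L.~Postle, \emph{The structure of 2-separations of infinite matroids}, J. Combin. Theory Ser. B \textbf{116} (2016), 25--56.

\bibitem{Baum}
J.~E. Baumgartner, \emph{Almost-disjoint sets, the dense set problem and the partition calculus}, Ann. Math. Logic \textbf{9} (1976), 401--439.

\bibitem{Blass}
A.~Blass, \emph{Combinatorial cardinal characteristics of the continuum}, Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{BG}
N.~Bowler and S.~Geschke, \emph{Self-dual uniform matroids on infinite sets}, Proc. Amer. Math. Soc. \textbf{144} (2016), 459--471.

\bibitem{Axioms}
H.~Bruhn, R.~Diestel, M.~Kriesell, R.~Pendavingh and P.~Wollan, \emph{Axioms for infinite matroids}, Adv. Math. \textbf{239} (2013), 18--46.

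\bibitem{BW}
H.~Bruhn and P.~Wollan, \emph{Finite connectivity in infinite matroids}, European J. Combin. \textbf{33} (2012), 1900--1912.

\bibitem{Canjar}
R.~M. Canjar, \emph{Cofinalities of countable ultraproducts: the main theorem}, Notre Dame J. Formal Logic \textbf{30} (1989), 539--542.

\bibitem{ENR}
M.~Ehatamm, P.~Nelson and F.~Rivera Oma\~na, \emph{Modularity, extensions and connectivity in infinite matroids}, arXiv:2604.20778, 2026.

\bibitem{GJ}
J.~P. Gollin and A.~Jo\'o, \emph{Wild generalised truncation of infinite matroids}, arXiv:2504.05064, 2025.

\bibitem{Higgs}
D.~A. Higgs, \emph{Equicardinality of bases in B-matroids}, Canad. Math. Bull. \textbf{12} (1969), 861--862.

\bibitem{Joo}
A.~Jo\'o, \emph{Intersection of a partitional and a general infinite matroid}, arXiv:2009.07205, 2020.

\bibitem{OAI}
OpenAI, \emph{A counterexample to the infinite matroid packing/covering conjecture}, preprint, github.com/openai/math, 2026.

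\bibitem{RS}
D.~Raghavan and S.~Shelah, \emph{Two results on cardinal invariants at uncountable cardinals}, arXiv:1801.09369, 2018.

\end{thebibliography}

\end{document}
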